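\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The minimum proportion of factorable induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an $r$-vertex graph and let $H[p]$ be the subgraph of an $n$-vertex graph $H$ induced by a $p$-random vertex set. We determine asymptotically the smallest possible probability that $H[p]$ has an $F$-factor, given that $\delta(H)\ge\alpha n-O(1)$, for every $F$, every $\alpha$, and every $p$ with $np(1-p)\to\infty$. For $\alpha>1-1/\chi_{cr}(F)$ the answer is $1/(rq)$, where $q=q(F,\alpha)$ is an explicit integer. This sharpens a theorem of Han, Wang and Zhao, who proved a lower bound with $q\le(2r-1)^r$ in a smaller range of $p$. At $\alpha=1-1/\chi_{cr}(F)$ the answer is still positive if $F$ is unbalanced, and it involves the Gaussian measure of a cone defined by the colourings of $F$. The main new ingredient is the exact maximum order of the coset group of a graph with given minimum degree.
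\end{abstract}

\maketitle

\section{Introduction}

\subsection{Factors in graphs}
An \emph{$F$-packing} in a graph $H$ is a family of vertex-disjoint copies of $F$, and it is an \emph{$F$-factor} if it covers $V(H)$. Throughout, $F$ has $r$ vertices and chromatic number $k\ge2$, and $\sigma$ is the least size of a colour class in a proper $k$-colouring of $F$. We put
\[
\chi_{cr}(F)=\frac{(k-1)r}{r-\sigma},\qquad \alpha_F=1-\frac1{\chi_{cr}(F)} .
\]
Thus $1-1/(k-1)<\alpha_F\le1-1/k$. The graph $F$ is \emph{balanced} if $\sigma=r/k$, that is, if $\alpha_F=1-1/k$, and \emph{unbalanced} otherwise.

Alon and Yuster \cite{AY} showed that minimum degree $(1-1/k+o(1))n$ forces an $F$-factor when $r\mid n$. Koml\'os \cite{Kom} showed that minimum degree $\alpha_Fn$ forces an $F$-packing that misses $o(n)$ vertices, and Shokoufandeh and Zhao \cite{SZ} reduced this number to a constant. K\"uhn and Osthus \cite{KO} proved that the threshold for an $F$-factor is either $\alpha_Fn+O(1)$ or $(1-1/k)n+O(1)$, according to the arithmetic of the colourings of $F$. Between these two values the obstructions come from divisibility. Han and Treglown \cite{HT} described them by a finite coset group, following the lattice method of Keevash and Mycroft \cite{KM} and of Keevash, Knox and Mycroft \cite{KKM}.

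\subsection{Factors in random induced subgraphs}
Let $V_p$ contain each vertex of $H$ independently with probability $p$. Write $H[p]=H[V_p]$ and
\[
P_F(H,p)=\PP[H[p]\text{ contains an $F$-factor}].
\]
In particular, $P_F(H,1/2)$ is the proportion of vertex subsets that induce a graph with an $F$-factor.

Answering a question of Erd\H os and Faudree, Dragani\'c, Keevash and M\"uyesser \cite{DKM} proved that $H[1/2]$ is Hamiltonian with probability at least $1/2-o(1)$ if $H$ is $(n/2+1)$-regular. Sun, Wei and Yang \cite{SWY} proved their conjecture that $P_{K_r}(H,1/2)$ is bounded away from zero if $H$ is $((1-1/r)n+1)$-regular. For general $F$ the following is known.

\begin{theorem}[Han, Wang and Zhao \cite{HWZ}]\label{thm:HWZ}
For all $F$ and $\gamma,\eps>0$ there is $C$ such that the following holds for large $n$. Suppose that $H$ has $n$ vertices, $\delta(H)\ge(\alpha_F+\gamma)n$, $p\ge C(\log n/n)^{1/(2^{r^{k-1}}r-2)}$ and $p(1-p)\ge Cn^{-1/2}$. Then $P_F(H,p)\ge1/(rq)-\eps$ for some $q\le(2r-1)^r$.
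\end{theorem}

Here $q$ is the order of a coset group that depends on $H$. The theorem does not say how large $q$ can really be, and so it does not give the minimum of $P_F(H,p)$. Its authors expected that the range of $p$ is not optimal, and that $q$ decreases monotonically to $1$ as the minimum degree rises to $(1-1/k+\gamma)n$.

\subsection{Main results}
We determine the minimum of $P_F(H,p)$ asymptotically, in the whole range of $p$ and without the term $\gamma n$.

Let $\cX\subseteq\Z^k$ be the set of vectors $(x_1,\dots,x_k)$ of class sizes of proper $k$-colourings of $F$. This set is invariant under permuting coordinates. For unbalanced $F$ put
\[
g=\gcd\{x_i-x_j:x\in\cX,\ i,j\in[k]\},\quad g_0=\gcd\{x_i-x'_j:x,x'\in\cX,\ i,j\in[k]\},\quad q_0=g^{k-2}g_0 .
\]
A \emph{Kempe component} of $F$ is a component of the subgraph induced by two classes of some proper $k$-colouring. Its two \emph{sides} are its intersections with these classes.

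\begin{definition}\label{def:q}
For $1-1/k<\alpha<1$ let $q(F,\alpha)=1$. Now let $F$ be unbalanced and let $1-1/(k-1)<\alpha\le1-1/k$.
\begin{enumerate}[(a)]
\item If $k\ge3$, let $h$ be the greatest common divisor of $g$ and the sizes of all sides of Kempe components. Put
\[
q(F,\alpha)=q_0\,(gh)^{t-1},\qquad\text{where}\quad t=\left\lfloor\frac{1-(k-2)(1-\alpha)}{2\,(1-(k-1)(1-\alpha))}\right\rfloor .
\]
\item If $k=2$, let $(a_l,b_l)$ be the side sizes of the components of $F$. Let $h=\gcd_l(a_l+b_l)$, and let $\Delta$ be the index in $\Z^2$ of the lattice generated by all $(a_l,b_l)$ and $(b_l,a_l)$. Put $q_{0,j}=g_0\Delta^{j-1}$, put $q_{i,j}=h^{i-1}\Delta^j$ for $i\ge1$, and let
\[
q(F,\alpha)=\max\{q_{i,j}:\ i,j\ge0,\ 1\le i+2j\le1/\alpha\}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha_F<\alpha<1$ and $q=q(F,\alpha)$. There are $\gamma,c,C>0$ such that the following hold for all $n$ and all $p\in(0,1)$.
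\begin{enumerate}[label=(\roman*),font=\normalfont]
\item Every $n$-vertex graph $H$ with $\delta(H)\ge(\alpha-\gamma)n$ satisfies $P_F(H,p)\ge\frac1{rq}-Ce^{-cnp(1-p)}$.
\item Some $n$-vertex graph $H$ with $\delta(H)\ge\alpha n-C$ satisfies $P_F(H,p)\le\frac1{rq}+Ce^{-cnp(1-p)}$.
\end{enumerate}
\end{theorem}

We make three remarks.
\begin{itemize}
\item If $F$ is connected, bipartite and unbalanced, then $rq(F,\alpha)=r^{\lfloor1/\alpha\rfloor}$. For example, let $F=K_{2,4}$ and $1/3<\alpha\le1/2$. The minimum probability is $1/36$, while the bound on $q$ in Theorem~\ref{thm:HWZ} guarantees $1/(6\cdot11^6)$.
\item The error term tends to zero exactly when $np(1-p)\to\infty$. Its form cannot be improved in general, since $P_{K_2}(K_n,p)=(1+(1-2p)^n)/2$.
\item The function $q(F,\cdot)$ is a non-increasing, left-continuous step function. This confirms the monotonicity suggested in \cite{HWZ}, in the sense of the worst host graph.
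\end{itemize}

Suppose now that $np(1-p)\to\infty$. For $\alpha<\alpha_F$ the minimum probability tends to zero, because of the space barrier in \cite[Construction 1]{HWZ}. The same is true for $\alpha=\alpha_F$ when $F$ is balanced: in a balanced complete $k$-partite graph the sample would have to meet all parts equally. Our second theorem settles the remaining case, together with a window of degrees just below $\alpha_Fn$.

Let $F$ be unbalanced, $\beta=1/\chi_{cr}(F)$ and $0\le j\le k-1$. Let $\cC_j\subseteq\R^j$ be the convex cone generated by the vectors $(x_1-\beta r,\dots,x_j-\beta r)$ with $x\in\cX$. Let $Z^{(j)}$ be a centred Gaussian vector in $\R^j$ with variances $\beta-\beta^2$ and all covariances $-\beta^2$. It is non-degenerate because $j\beta<1$. Put
\[
\theta_j(\kappa)=\PP\bigl[Z^{(j)}+\kappa\one\in\cC_j\bigr],\qquad\theta_0(\kappa)=1 .
\]
Averaging over permutations of a colouring with a class of size $\sigma$ shows that $\cC_j$ contains the negative orthant, so $\theta_j(\kappa)>0$. Also $\theta_j(\kappa)\ge\theta_{j+1}(\kappa)$, because $\cC_j$ is a projection of $\cC_{j+1}$.

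\begin{theorem}\label{thm:critical}
Let $F$ be unbalanced, let $\kappa\ge0$, and let $p=p(n)$ satisfy $np(1-p)\to\infty$. If $H_n$ are $n$-vertex graphs with
\[
\delta(H_n)\ge\alpha_Fn-(\kappa+o(1))\sqrt{n(1-p)/p},
\]
then
\[
\liminf_{n\to\infty}P_F(H_n,p)\ge\min\left\{\frac{\theta_{k-1}(\kappa)}{rq_0},\ \frac{\theta_{k-2}(\kappa)}{rq(F,\alpha_F)}\right\}>0 .
\]
For some such sequence $H_n$, the probability $P_F(H_n,p)$ converges to this minimum.
\end{theorem}

For instance, if $F=C_5$ then $q_0=q(F,\alpha_F)=1$ and $\cC_2$ is the negative quadrant. So in a graph with $\delta(H)\ge3n/5$, the proportion of subsets that induce a graph with a $C_5$-factor is at least $\arccos(2/3)/(10\pi)-o(1)\approx0.0268$, and this is best possible. We do not treat the results of \cite{HWZ} on hypergraph matchings.

Section~\ref{sec:prelim} contains notation and probabilistic tools. In Section~\ref{sec:struct} we state the structural theorem and two lemmas, and deduce Theorem~\ref{thm:main}(i). These three statements are proved in Sections~\ref{sec:group} and~\ref{sec:lemmas}. Section~\ref{sec:critical} proves the lower bound in Theorem~\ref{thm:critical}, and Section~\ref{sec:sharp} gives the extremal graphs.

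\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $N(T)$ for the common neighbourhood of a vertex set $T$. Every vertex counts as a non-neighbour of itself. An $l$-clique is a set of $l$ pairwise adjacent vertices. If $f$ maps vertices to an abelian group, then $f(X)=\sum_{v\in X}f(v)$. Constants in a hierarchy $a\ll b$ are chosen from right to left.

The following is the lattice of homomorphic copies of $F$, as in \cite{Lang}.

\begin{definition}
For a graph $R$, let $L_F(R)\subseteq\Z^{V(R)}$ be generated by the \emph{index vectors} $\mathbf i(\phi)=\sum_{x\in V(F)}e_{\phi(x)}$ of all homomorphisms $\phi:F\to R$. The \emph{coset group} of $R$ is $\Gamma_F(R)=\Z^{V(R)}/L_F(R)$.
\end{definition}

This group also records the number of vertices modulo $r$, so its order plays the role of $rq$ in Theorem~\ref{thm:HWZ}.

\begin{definition}
Let $G$ be an $n$-vertex graph and let $\lambda:V(G)\to\Gamma$ be a labelling by a finite abelian group. A set $A$ \emph{absorbs} a set $U$ if $A\cap U=\emptyset$, $\lambda(A)=0$, and both $G[A]$ and $G[A\cup U]$ have $F$-factors. The labelling is
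\begin{itemize}
\item \emph{$(F,\mu,a)$-absorbing} if every non-empty $U$ with $|U|\le|\Gamma|$ and $\lambda(U)=0$ is absorbed by at least $\mu n^a$ sets of size $a$;
\item \emph{$\mu$-spread} if the labels that are used at least $\mu n$ times generate $\Gamma$.
\end{itemize}
The graph $G$ is \emph{$(F,\tau)$-non-extremal} if every set of at least $(1/\chi_{cr}(F)-\tau)n$ vertices spans at least $\tau n^2$ edges.
\end{definition}

Koml\'os's \emph{bottle graph} $B$ is the complete $k$-partite graph with $k-1$ classes of size $r-\sigma$ and a last class of size $(k-1)\sigma$. It has $b=(k-1)r$ vertices. Rotating the other classes of a colouring with a class of size $\sigma$ shows that $B$ has an $F$-factor.

\subsection{Preliminaries}
The pigeonhole principle, applied to partial sums, gives the following.

\begin{fact}\label{fact:zero}
Any sequence of $|\Gamma|$ elements of a finite abelian group $\Gamma$ has a non-empty subsequence with sum zero. Hence, from any finite sequence, one can remove zero-sum subsequences of length at most $|\Gamma|$ until fewer than $|\Gamma|$ terms remain.
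\end{fact}

We use the degree form of the regularity lemma \cite{KS}. Let $\eps\ll d$, let $H$ be a large $n$-vertex graph, and fix a partition of $V(H)$ into at most $k$ parts. Then there are disjoint \emph{clusters} $V_1,\dots,V_M$ of a common size $L$, each inside one part, which cover all but $\eps n$ vertices, with $M$ bounded in terms of $\eps$ and $k$. Moreover, after deleting at most $(d+\eps)n$ edges at each vertex, the clusters are independent and each pair of clusters is either empty or $\eps$-regular of density at least $d$. The non-empty pairs form the \emph{reduced graph} $R$ on $[M]$, and $\delta(R)\ge(\delta(H)/n-2d)M$.

We also use the standard counting form of the embedding lemma (see the proof of the Key Lemma in \cite{KS}). Let $\eps\ll d,1/\Delta_0$. Let $J$ be a graph of bounded order and maximum degree at most $\Delta_0$, let $\phi:J\to R$ be a homomorphism, and let $C_x\subseteq V_{\phi(x)}$ have size at least $dL/4$ for each $x\in V(J)$. Then there are $\Omega(n^{|J|})$ embeddings of $J$ into $H$ that send each $x$ into $C_x$.

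The next lemma takes a union bound over sampled vertices only, as in the inheritance lemmas of \cite{Lang}. This is why $np\to\infty$ will be enough.

\begin{lemma}\label{lem:inherit}
For all $u,a\in\mathbb N$ and $\eps>0$ there are $c,C>0$ such that the following holds. Let $|V|=n$, and for each $U\subseteq V$ with $|U|\le u$ let $\mathcal S_U$ be a family of $a$-subsets of $V$. With probability at least $1-Ce^{-cnp}$, we have $|V_p|\ge np/2$, and for every $U\subseteq V_p$ with $|U|\le u$ the set $V_p$ contains $(|\mathcal S_U|/n^a\pm\eps)|V_p|^a$ members of $\mathcal S_U$.
\end{lemma}

\begin{proof}
We may assume that $np$ is large. By Chernoff's bound we may condition on $|V_p|=s\ge np/2$. List $V_p$ in random order, fix at most $u$ positions, and condition on the set $U$ in these positions. The rest of $V_p$ is a uniformly random subset of $V\setminus U$ of its size. The count in question has mean $(|\mathcal S_U|/n^a+O(1/s))s^a$, and exchanging one vertex changes it by at most $s^{a-1}$. By the bounded differences inequality for random subsets \cite[Lemma 6.1]{LW}, it deviates by more than $\eps s^a/2$ with probability $e^{-\Omega(s)}$. There are $O(s^u)$ choices of positions.
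\end{proof}

From now on $\nu=\sqrt{np(1-p)}$.

\begin{lemma}\label{lem:fourier}
Fix $\Gamma$ and $\mu>0$. Let $|V|=n$ and let $\lambda:V\to\Gamma$ be $\mu$-spread.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\PP[\lambda(V_p)=0]=1/|\Gamma|\pm e^{-c\nu^2}$ for some $c=c(\mu,|\Gamma|)>0$.
\item Suppose that $\nu\to\infty$ and that $z:V\to[-1,1]^j$ satisfies $\frac1n\sum_vz(v)z(v)^{\mathsf T}\to\Sigma$. Put $Z=(z(V_p)-pz(V))/\nu$. Then $(\lambda(V_p),Z)$ converges in distribution to an independent pair consisting of a uniform element of $\Gamma$ and a centred Gaussian vector with covariance matrix $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $y$ we have $|1-p+pe^{iy}|\le\exp(-p(1-p)(1-\cos y))$. Let $\chi$ be a non-trivial character of $\Gamma$. For at least $\mu n$ vertices $v$, the number $\chi(\lambda(v))$ is a $|\Gamma|$-th root of unity other than $1$. Hence
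\[
\bigl|\mathbb E\,\chi(\lambda(V_p))e^{i\xi\cdot Z}\bigr|=\prod_{v\in V}\bigl|1-p+p\,\chi(\lambda(v))e^{i\xi\cdot z(v)/\nu}\bigr|\le e^{-c\nu^2}
\]
if $\xi=0$, and also if $\xi$ is fixed and $\nu$ is large. Fourier inversion gives (i). For the trivial character, the expectation tends to $e^{-\xi^{\mathsf T}\Sigma\xi/2}$ by Lindeberg's central limit theorem. Now (ii) follows from L\'evy's continuity theorem.
\end{proof}

\section{A structural theorem}\label{sec:struct}

The next theorem is the source of the constant $q(F,\alpha)$. We show in Section~\ref{sec:sharp} that it is sharp.

\begin{theorem}\label{thm:group}
Suppose that $q(F,\alpha)$ is defined. Every graph $R$ with $\delta(R)\ge\alpha|R|$ satisfies $|\Gamma_F(R)|\le rq(F,\alpha)$.
\end{theorem}

Two lemmas connect it to factors. They use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} in its lattice-based form. The second is a variant of \cite[Theorem 3.1]{HT} that remains valid slightly below $\alpha_F$.

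\begin{lemma}\label{lem:label}
Suppose that $q(F,\alpha)$ is defined. There are $\gamma,\mu>0$ and $a\in\mathbb N$ such that every large $n$-vertex graph $H$ with $\delta(H)\ge(\alpha-\gamma)n$ has a $\mu$-spread, $(F,\mu,a)$-absorbing labelling by a group $\Gamma$ with $|\Gamma|\le rq(F,\alpha)$.

Suppose in addition that $F$ is unbalanced, and that $V(H)$ has a partition into $k$ parts of size at least $n/(2r)$ with at most $\gamma n^2$ non-adjacent pairs between different parts. Then we may take $|\Gamma|\le rq_0$.
\end{lemma}

\begin{lemma}\label{lem:factor}
Let $\gamma\ll\tau,1/r$ and $1/n\ll\gamma,\mu,1/a,1/|\Gamma|$. Let $G$ be an $(F,\tau)$-non-extremal $n$-vertex graph with $\delta(G)\ge(\alpha_F-\gamma)n$, and let $\lambda:V(G)\to\Gamma$ be $(F,\mu,a)$-absorbing. If $\lambda(V(G))=0$, then $G$ has an $F$-factor.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By increasing $C$ we may assume that $np$ is large. Take $\gamma,\mu,a$ and $\lambda:V(H)\to\Gamma$ from Lemma~\ref{lem:label}, decreasing $\gamma$ so that $\alpha-3\gamma\ge\alpha_F$. Apply Lemma~\ref{lem:inherit} to the neighbourhoods and to the families of absorbing sets. With probability $1-O(e^{-cnp})$, the graph $G=H[p]$ has at least $np/2$ vertices, $\delta(G)\ge(\alpha_F+\gamma)|G|$, and $\lambda$ is $(F,\mu/2,a)$-absorbing on $G$.

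Let $\tau\ll\gamma,1/r$. Any set of at least $(1-\alpha_F-\tau)|G|$ vertices of $G$ induces minimum degree at least $(\gamma-\tau)|G|$, so $G$ is $(F,\tau)$-non-extremal. By Lemma~\ref{lem:factor}, $G$ has an $F$-factor if also $\lambda(V_p)=0$. By Lemma~\ref{lem:fourier}(i), the last event has probability at least $1/(rq)-e^{-c\nu^2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}}\label{sec:group}

Put $\beta=1-\alpha$ and $\eta=1-(k-1)\beta>0$, and let $w(X)=|X|/|R|$ be the \emph{measure} of a set $X\subseteq V(R)$. Any $l$ vertices have a common neighbourhood of measure at least $1-l\beta$. In particular, every clique with at most $k$ vertices lies in a $k$-clique.

\subsection{Null weightings and classes}
Call $\psi:V(R)\to\R/\Z$ \emph{null} if $\sum_x\psi(\phi(x))=0$ for every homomorphism $\phi:F\to R$. The null weightings form the character group $\Psi(R)$ of $\Gamma_F(R)$, so it suffices to bound $|\Psi(R)|$.

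Consider the equivalence relation generated by the pairs $u,v$ for which $N(\{u,v\})$ contains a $(k-1)$-clique. We call its equivalence classes simply \emph{classes}. If $v$ lies in a $k$-clique $K$, then $N(K-v)$ lies in the class of $v$. Hence \emph{every class has measure at least $\eta$}.

Moreover, \emph{null weightings are constant on classes}. Indeed, let $P$ be a $(k-1)$-clique in $N(\{u,v\})$. Map $F$ onto $P+u$ by a $k$-colouring, and then move one vertex from $u$ to $v$. Comparing the two homomorphisms gives $\psi(u)=\psi(v)$.

\begin{claim}\label{cl:Kk}
If $F$ is unbalanced, then $|\Psi(K_k)|=rq_0$.
\end{claim}

\begin{proof}
Let $\psi=(\psi_1,\dots,\psi_k)$ be null and put $y_i=\psi_i-\psi_1$. Exchanging two colours shows that $gy_i=0$. Given this, and since $x_i\equiv x_1\pmod g$ for $x\in\cX$, being null means that $r\psi_1+x_1\sum_iy_i=0$ for all $x\in\cX$. This system has $r$ solutions $\psi_1$ if $g_0\sum_iy_i=0$, and none otherwise. As $g_0\mid g$, there are $g^{k-2}g_0$ admissible choices of $(y_2,\dots,y_k)$.
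\end{proof}

\begin{claim}\label{cl:big}
Every $(k+1)$-clique lies in a single class, and the complement of this class has measure less than $\beta$.
\end{claim}

\begin{proof}
Extend the clique to a maximal clique $Q$, of order $l\ge k+1$. All vertices with at least $k-1$ neighbours in $Q$ lie in one class. Let $O$ be the complement of that class. Every vertex has a non-neighbour in $Q$, and each vertex of $O$ has at least $l-k+2$. Thus $l\beta\ge1+(l-k+1)w(O)$. Since $l\beta-1=(l-k+1)\beta-\eta$, we get $w(O)<\beta$.
\end{proof}

If $\alpha>1-1/k$, then $R$ has a $(k+1)$-clique and $\beta<\eta$. So there is only one class, and $|\Psi(R)|=r$. From now on $F$ is unbalanced and $\eta\le\beta$.

\subsection{Bipartite $F$}\label{sec:bip}
Let $k=2$, and let $R$ have $i$ non-bipartite and $j$ bipartite components. The classes are the non-bipartite components and the sides of the bipartite ones. Each has measure at least $\alpha$, so $i+2j\le1/\alpha$.

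Fix a component $R_1$, choosing a non-bipartite one if $i\ge1$. If $i\ge1$, then $R_1$ has $r$ null weightings, all constant. If $i=0$, it has $rg_0$ null weightings by Claim~\ref{cl:Kk}. In both cases they all extend to $R$, either as constants or through a homomorphism $R\to K_2$.

A weighting that vanishes on $R_1$ is null if and only if every homomorphic image of every component of $F$ has weight zero, because the other components of $F$ can be sent to $R_1$. On a non-bipartite component with value $y$, this says $hy=0$, which has $h$ solutions. On a bipartite component with values $y,y'$, it says $a_ly+b_ly'=b_ly+a_ly'=0$ for all $l$, which has $\Delta$ solutions. Therefore
\begin{equation}\label{eq:bip}
|\Gamma_F(R)|=rq_{i,j},
\end{equation}
and the theorem holds for $k=2$.

\subsection{Non-bipartite $F$}
Let $k\ge3$. Then $\beta<1/2$ and $t=\lfloor(\beta+\eta)/(2\eta)\rfloor\ge1$. All class sizes of $k$-colourings of $F$ are multiples of $h$, so $h\mid g_0\mid g$. We study how the $k$-cliques of $R$ are linked, in the spirit of the clique components of Allen, B\"ottcher and Hladk\'y \cite{ABH} and Hng \cite{Hng}.

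\begin{claim}\label{cl:conn}
Any two $k$-cliques $K,K'$ are joined by a sequence of $k$-cliques in which consecutive members share at least $k-2$ vertices.
\end{claim}

\begin{proof}
We use downward induction on $|K\cap K'|$. Suppose that $T=K\cap K'$ has at most $k-3$ vertices. Take $u\in K\setminus T$, $u'\in K'\setminus T$ and $v\in N(T+u+u')$. Extend $T+u+v$ and $T+u'+v$ to $k$-cliques $K_1$ and $K_2$. Consecutive members of $K,K_1,K_2,K'$ share more than $|T|$ vertices.
\end{proof}

Recolouring a Kempe component with side sizes $a,a'$ changes a class size by $a-a'$ and leaves a third class unchanged. Hence
\begin{equation}\label{eq:kempe}
a\equiv a'\pmod g .
\end{equation}

\begin{claim}\label{cl:rel}
If $\psi$ is null, then $g\psi(v)$ is the same for all vertices $v$, and $h\psi(K)$ is the same for all $k$-cliques $K$.
\end{claim}

\begin{proof}
Every edge $uv$ lies in a $k$-clique, and exchanging two colours gives $g\psi(u)=g\psi(v)$. As $R$ is connected, the first statement follows.

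For the second, by Claim~\ref{cl:conn} we may assume that $K=T+u+v$ and $K'=T+u'+v'$ with $|T|=k-2$. Take a Kempe component with side sizes $a,a'$, and map $F$ onto $K$ so that its sides go to $u$ and $v$. Moving this component to $u'v'$ gives another homomorphism. Thus $a(\psi(u)-\psi(u'))+a'(\psi(v)-\psi(v'))=0$. By \eqref{eq:kempe} and the first statement, $a(\psi(K)-\psi(K'))=0$. The same holds with $a'$ or $g$ in place of $a$, and hence with $h$.
\end{proof}

\begin{claim}\label{cl:measure}
Let $K$ be a $k$-clique that lies in no $(k+1)$-clique, and let $J\subseteq K$. Then
\[
w\Bigl(\bigcup_{v\in J}N(K-v)\Bigr)\ge2\eta+(|J|-2)\beta .
\]
In particular, the set $O(K)$ of vertices with at most $k-2$ neighbours in $K$ has measure at most $\beta-\eta$.
\end{claim}

\begin{proof}
Let $W$ be the union. The set $N(K\setminus J)$ has measure at least $\eta+(|J|-1)\beta$. Each of its vertices has a non-neighbour in $J$, and those outside $W$ have at least two. So $|J|\beta\ge2\eta+2(|J|-1)\beta-w(W)$. For the last statement take $J=K$.
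\end{proof}

Note that $O(K)$ contains every class that does not meet $K$.

\begin{claim}\label{cl:kernel}
Let $O$ be a union of $s_O$ classes with $w(O)\le\beta$. Suppose that $O$ meets no $(k+1)$-clique and is disjoint from some $k$-clique. Then at most $h^{s_O}(g/h)^{\lfloor w(O)/(2\eta)\rfloor}$ null weightings vanish outside $O$.
\end{claim}

\begin{proof}
Consider the map $\psi\mapsto\psi'=h\psi$ on the group of these weightings. Its kernel has order at most $h^{s_O}$. By Claim~\ref{cl:rel}, we have $(g/h)\psi'=0$, and $\psi'(K)=0$ for every $k$-clique $K$.

For each class $C\subseteq O$, fix a $k$-clique $K$ that meets $C$, and apply Claim~\ref{cl:measure} with $J=K\cap O$. As $w(O)\le\beta$, we have $|J|\le2$. If $|J|=1$, then $\psi'$ vanishes on $C$. If $|J|=2$, let $C'$ be the class of the other vertex of $J$, where possibly $C'=C$. Then $\psi'$ takes opposite values on $C$ and $C'$, and $w(C\cup C')\ge2\eta$. In this case join $C$ to $C'$ in an auxiliary graph on the classes in $O$.

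On each component of the auxiliary graph, $\psi'$ is determined by one value, for which there are at most $g/h$ choices. A component on which $\psi'$ can be non-zero has measure at least $2\eta$. So the image of the map has order at most $(g/h)^{\lfloor w(O)/(2\eta)\rfloor}$.
\end{proof}

\begin{claim}\label{cl:classes}
If $R$ has no $(k+1)$-clique, then the number $s$ of classes is at most $k+2(t-1)$.
\end{claim}

\begin{proof}
Let $T$ be a $(k-2)$-clique. The graph $R[N(T)]$ is triangle-free. It has measure $y\ge\beta+\eta$, and each of its vertices has a neighbourhood of measure at least $y-\beta$ in it. Each component therefore has measure at least $2(y-\beta)$. Since $y/(2(y-\beta))\le(\beta+\eta)/(2\eta)$, there are at most $t$ components. Vertices joined by a walk of even length in $R[N(T)]$ are equivalent. So a component meets at most two classes, and each of its edges meets all the classes that the component meets.

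Suppose that $R[N(T)]$ is connected for every $T$. By Claim~\ref{cl:conn}, all $k$-cliques then meet the same classes, and $s\le k$.

Otherwise fix $T$, and edges $uv$ and $u'v'$ in different components of $R[N(T)]$. If $T\cup N(T)$ meets every class, then $s\le k-2+2t$, as required. So suppose that it misses a class $C$. Put
\[
K=T+u+v,\qquad K'=T+u'+v',\qquad X=N(T+u)\cup N(T+v).
\]
The disjoint sets $C$ and $N(T)\setminus X$ lie in $O(K)$. Hence $\beta-\eta\ge\eta+(\beta+\eta-w(X))$, that is, $w(X)\ge3\eta$.

No vertex of $X$ is adjacent to $u'$ or $v'$, so $X\subseteq O(K')$. At least $s-k-2$ classes miss $K'\cup\{u,v\}$. They also lie in $O(K')$, and they are disjoint from $X$. Thus $\beta-\eta\ge3\eta+(s-k-2)\eta$, and
\[
s-k\le\left\lfloor\frac{\beta-\eta}{\eta}\right\rfloor-1\le2\left\lfloor\frac{\beta-\eta}{2\eta}\right\rfloor=2(t-1).\qedhere
\]
\end{proof}

We can now finish the proof. Suppose first that $R$ has a $(k+1)$-clique. By Claim~\ref{cl:big} and $\beta<1/2$, all such cliques lie in one class, whose complement $O$ has measure less than $\beta$. A null weighting takes one of at most $r$ values on this class. Also $s_O\le\lfloor\beta/\eta\rfloor\le2t$ and $\lfloor w(O)/(2\eta)\rfloor\le t$. Since $q_0\ge gh$, Claim~\ref{cl:kernel} gives
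\[
|\Psi(R)|\le rh^{2t}(g/h)^t=r(gh)^t\le rq_0(gh)^{t-1}.
\]

Now suppose that $R$ has no $(k+1)$-clique. Fix a $k$-clique $K$, and let it meet $s_K$ classes. Let $\Psi_K\le\Psi(K)$ be the group of restrictions to $K$ of null weightings of $R$. The group $\Psi(K)$ contains the group $E$ of all $h^k$ weightings killed by $h$, and $|\Psi_K\cap E|\le h^{s_K}$. Since $|\Psi_K+E|\le rq_0$ by Claim~\ref{cl:Kk}, we have $|\Psi_K|\le rq_0h^{s_K-k}$. The union $O$ of the other $s-s_K$ classes has measure at most $\beta-\eta$. By Claims~\ref{cl:kernel} and~\ref{cl:classes},
\[
|\Psi(R)|\le rq_0h^{s_K-k}\cdot h^{s-s_K}(g/h)^{t-1}\le rq_0(gh)^{t-1}.
\]
This proves Theorem~\ref{thm:group}.\qed

\section{Proofs of Lemmas~\ref{lem:label} and~\ref{lem:factor}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:label}}
Choose $\eps\ll d\ll\gamma$ with $\gamma$ small in terms of $F$ and $\alpha$, so that in particular $q(F,\alpha-2\gamma)=q(F,\alpha)$. Apply the regularity lemma, refining the given partition if there is one. Then $\delta(R)\ge(\alpha-2\gamma)M$. Let $\Gamma=\Gamma_F(R)$. By Theorem~\ref{thm:group}, $|\Gamma|\le rq(F,\alpha)$.

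Under the additional hypothesis, $R$ has $O(\gamma)M^2$ non-adjacent pairs between different parts. Choose one cluster from each part at random. With positive probability we get a $k$-clique $K$ such that all but $O(\gamma)M$ vertices of $R$ have at least $k-1$ neighbours in $K$. The measure of a class is bounded below independently of $\gamma$, so every class of $R$ meets $K$. Hence $|\Gamma|\le|\Psi(K)|=rq_0$.

\medskip\noindent\textbf{The labelling.}
Say that a vertex $v$ of $H$ \emph{sees} a cluster if it has at least $dL/2$ neighbours there. Every vertex sees at least $(\alpha-2\gamma)M$ clusters. So we can greedily choose a $(k-1)$-clique $P(v)$ of $R$ whose clusters are seen by $v$, and a common neighbour $\iota(v)$ of $P(v)$ in $R$.

For each $i\in[M]$ fix a $(k-1)$-clique $P_i$ in the neighbourhood of $i$. The set $V_i^*$ of vertices of $V_i$ that see all clusters of $P_i$ has size at least $(1-k\eps)L$. For $v\in V_i^*$ we make the choice $P(v)=P_i$ and $\iota(v)=i$. Define $\lambda(v)=e_{\iota(v)}+L_F(R)$. This labelling is $\mu$-spread for small $\mu$.

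\medskip\noindent\textbf{The absorbing sets.}
Let $U$ be non-empty with $|U|\le|\Gamma|$ and $\lambda(U)=0$. Then
\[
\sum_{u\in U}e_{\iota(u)}+\sum_l\mathbf i(\phi'_l)=\sum_l\mathbf i(\phi_l)
\]
for some homomorphisms $\phi_l,\phi'_l:F\to R$. Their number is bounded, since there are only boundedly many possibilities for $R$ and for the first sum.

We build a template graph. Take disjoint copies $F_l$ and $F'_l$ of $F$, mapped to $R$ by $\phi_l$ and $\phi'_l$, and map each $u\in U$ to $\iota(u)$. There is a bijection $x\mapsto x^*$ from $U\cup\bigcup_lV(F'_l)$ to $\bigcup_lV(F_l)$ that preserves images in $R$. Fix a vertex $f$ of $F$. For each $x$, add a new copy $S_x$ of $F-f$, and join both $x$ and $x^*$ to the copy of the neighbourhood of $f$. Use a $k$-colouring of $F$ to map $S_x$ into $P(x)+\iota(x)$ if $x\in U$, and into $P_i+i$ if $x\notin U$ has image $i$. In both cases the colour of $f$ goes to the image of $x$.

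Let $J$ be the template with $U$ deleted. We have defined a homomorphism $J\to R$. The graph $J$ has maximum degree at most $2r$, and each of its vertices has at most one template neighbour in $U$. The sets $V(F'_l)$ and $S_x+x^*$ give an $F$-factor of $J$. The sets $V(F_l)$ and $S_x+x$ give an $F$-factor of the whole template. By adding disjoint copies of $F$, we may assume that $|J|=a$ for a constant $a$ that does not depend on $H$ or $U$.

Embed $J$ so that a vertex with image $i$ goes to $V_i^*\setminus U$, and so that template neighbours of $u\in U$ go to neighbours of $u$ in $H$. All target sets have size at least $dL/4$, so there are $\Omega(n^a)$ such embeddings. The image $A$ of each has $\lambda(A)=0$, because $\sum_{v\in A}e_{\iota(v)}$ is a sum of index vectors. Thus $A$ absorbs $U$.\qed

\subsection{Proof of Lemma~\ref{lem:factor}}
We first need a stability form of Koml\'os's theorem. Results of this kind appear in \cite{KO,SZ}, and linear programming duality was applied to Koml\'os's theorem in \cite{HHP}. We include a short proof.

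\begin{lemma}\label{lem:almost}
Let $\gamma\ll\tau,1/r$ and $1/n\ll\gamma,\xi$. Every $(F,\tau)$-non-extremal $n$-vertex graph $G$ with $\delta(G)\ge(\alpha_F-\gamma)n$ has an $F$-packing that misses at most $\xi n$ vertices.
\end{lemma}

\begin{proof}
We may assume $\tau\ll1/r$. Put $\beta=1/\chi_{cr}(F)$, $\eta=\sigma/r$ and $\beta'=\beta+2\gamma$. Let $(w_1,\dots,w_k)=(\beta,\dots,\beta,\eta)$ be the proportions of the classes of $B$. Apply the regularity lemma with $\eps\ll d\ll\gamma,\xi$. Each vertex of $R$ has at most $\beta'M$ non-neighbours, and any $(\beta-\tau/2)M$ vertices of $R$ span an edge.

We claim that there are weights $f(Q)\ge0$ on the ordered $k$-cliques $Q=(v_1,\dots,v_k)$ of $R$ such that $\sum_Qf(Q)\sum_lw_le_{v_l}=\one$. If not, Farkas' lemma gives $y:V(R)\to\R$ with negative average and with $\sum_lw_ly(v_l)\ge0$ for all $Q$. Order $V(R)$ by increasing $y$, and give the $l$-th vertex the \emph{position} $(l-1)/M$.

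Build $Q_0$ greedily, always taking the first common neighbour of the vertices chosen so far. Its $l$-th vertex has position at most $(l-1)\beta'$. For $i\in[k-1]$, build $Q_i$ in the same way, except that $v_i$ and $v_{i+1}$ are chosen together, both of position at most $i\beta-\tau/4$. This is possible because at least $(\beta-\tau/2)M$ common neighbours of $v_1,\dots,v_{i-1}$ have such positions.

Choose each $Q_i$ with $i\ge1$ with probability $\tau/4$, and $Q_0$ with the remaining probability. Then choose the $l$-th vertex of this clique with probability $w_l$. Let $\pi(x)$ be the probability that the chosen vertex has position at most $x$. If $x\ge(k-1)\beta'$, then $\pi(x)=1$. Suppose that $(i-1)\beta'\le x<i\beta'$ with $i\in[k-1]$. The first $i$ vertices of each $Q_l$ with $l\ne i$, and the first $i-1$ vertices of $Q_i$, have position at most $x$. If $x<i\beta-\tau/4$, this gives $\pi(x)\ge i\beta-\tau/4>x$. Otherwise the first $i+1$ vertices of $Q_i$ have position at most $x$, and $\pi(x)\ge i\beta+\tau\eta/4\ge i\beta'>x$.

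So $\pi(x)\ge x$ for all $x\in[0,1]$. Hence the expected value of $y$ at the chosen vertex is at most the average of $y$, which is negative. This contradiction proves the claim.

For each $Q$, use the embedding lemma to remove $\lfloor(1-d)f(Q)L/b\rfloor$ disjoint copies of $B$ whose $l$-th class lies in the cluster $v_l$. At least $dL$ vertices of each cluster stay unused throughout, so this is possible. At most $\xi n$ vertices remain uncovered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $1/n\ll\xi\ll\zeta\ll\gamma,\mu,1/a$. Choose $\lfloor\zeta n\rfloor$ disjoint $a$-sets uniformly at random, one after another. Fix a non-empty $U$ with $|U|\le|\Gamma|$ and $\lambda(U)=0$. Given the earlier choices, each set absorbs $U$ with probability at least $\mu/2$. By Chernoff's bound and a union bound, there is an outcome in which every such $U$ is absorbed by at least $\mu\zeta n/4$ of the chosen sets. Let $A$ be the union of the chosen sets that absorb some $U$. Then $\lambda(A)=0$.

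The graph $G-A$ satisfies the hypotheses of Lemma~\ref{lem:almost} with $2\gamma$ and $\tau/2$, so it has an $F$-packing that misses at most $\xi n$ vertices. By Fact~\ref{fact:zero}, after discarding fewer than $|\Gamma|$ copies of $F$ the labels on the packing sum to zero. The uncovered set $W\subseteq V(G)\setminus A$ then satisfies $\lambda(W)=0$ and $|W|<\mu\zeta n/4$. Split $W$ into zero-sum sets of size at most $|\Gamma|$, and absorb them into distinct chosen sets. The other chosen sets in $A$ have $F$-factors of their own.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:critical}}\label{sec:critical}

Put $\beta=1/\chi_{cr}(F)$, $\eta=\sigma/r<\beta$, $m=np$ and $H=H_n$. Note that $\nu=o(m)$. Every vertex of $H$ has at most $\beta n+D$ non-neighbours, where $D\ge0$ and $pD/\nu\to\kappa$. In particular $D=o(n)$. It suffices to show that every subsequence has a further subsequence along which the bound holds, so we pass to subsequences freely.

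We split off nearly independent sets, as in the extremal cases of \cite{KO} and \cite{SWY}. Their sizes in the sample have Gaussian fluctuations, which copies of $F$ can correct when the fluctuation lies in $\cC_j$. We then show that the only remaining obstruction is the sum of the labels.

\subsection{The partition and the sample}
Let $j\ge0$ be maximal such that, along some subsequence, $H$ has disjoint sets $A_1,\dots,A_j$, each of size $(\beta+o(1))n$ and spanning $o(n^2)$ edges. Pass to this subsequence and let $A_0$ be the set of remaining vertices. Since $k\beta>1$, we have $j\le k-1$. By maximality there is $\tau>0$ such that, for large $n$, any $(\beta-\tau)n$ vertices of $A_0$ span at least $\tau n^2$ edges. By the degree condition there are $o(n^2)$ non-adjacent pairs between different sets $A_i$.

Lemma~\ref{lem:label} with $\alpha=\alpha_F$ gives a $\mu$-spread, $(F,\mu,a)$-absorbing labelling $\lambda:V(H)\to\Gamma$. We may assume that $\Gamma$ does not depend on $n$. We have $|\Gamma|\le rq(F,\alpha_F)$, and $|\Gamma|\le rq_0$ if $j=k-1$. As $\theta_j(\kappa)\ge\theta_{k-2}(\kappa)$ for $j\le k-2$, it is enough to prove
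\begin{equation}\label{eq:goal}
\liminf P_F(H,p)\ge\theta_j(\kappa)/|\Gamma| .
\end{equation}

Fix $\eps>0$ and $\rho\ll1/r$. For $i\in[j]$, let $I_i$ be the set of vertices with at most $\rho n$ neighbours in $A_i$. These sets are disjoint and $|I_i\triangle A_i|=o(n)$. Each vertex of $I_i$ has at most $(\rho+o(1))n$ non-neighbours outside $I_i$. Let $I_0$ be the set of remaining vertices. For $X\subseteq V(H)$ and $i\in[j]$ put
\[
z_i(X)=|X\cap I_i|-\beta|X|,\qquad d_i=|I_i|-\beta n-D ,
\]
and let $z=(z_1,\dots,z_j)$. Note that $\delta(H[I_i])\ge d_i$ and $|d_i|=o(n)$.

Let $S=V_p$, $G=H[S]$ and $S_i=S\cap I_i$.

\begin{claim}\label{cl:sample}
There is $\tau'>0$ such that the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(S\arabic*),font=\normalfont]
\item $|S|=(1+o(1))m$, $|S_i|=(\beta+o(1))m$ for $i\in[j]$, and every vertex of $G$ has at most $(\beta+o(1))m$ non-neighbours in $G$.
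\item For $i\in[j]$, each vertex of $S_i$ has at most $2\rho m$ neighbours in $S_i$ and at most $2\rho m$ non-neighbours in $S\setminus S_i$. Each vertex of $S_0$ has at least $\rho m/2$ neighbours in $S_i$.
\item There are $o(m^2)$ non-adjacent pairs between different sets $S_i$.
\item The labelling $\lambda$ is $(F,\mu/2,a)$-absorbing on $G$.
\item Any $(\beta-\tau')m$ vertices of $S_0$ span at least $\tau'm^2$ edges.
\item If $pd_i\ge\eps\nu$, then $G[S_i]$ contains $\lceil pd_i\rceil$ disjoint stars with $r-\sigma$ leaves each.
\end{enumerate}
\end{claim}

\begin{proof}
Properties (S1)--(S4) follow from Chernoff's bound and Lemma~\ref{lem:inherit}.

For (S5), apply Lemma~\ref{lem:inherit} to the vertices and to the edges in the non-neighbourhood of each vertex in $I_0$. Let $\tau'\ll\tau,1/r$, and suppose that a set $X\subseteq S_0$ of size $\lceil(\beta-\tau')m\rceil$ spans fewer than $\tau'm^2$ edges. Some $v\in X$ has $O(\tau')m$ neighbours in $X$. By (S1), its non-neighbourhood in $S_0$ differs from $X$ in $O(\tau')m$ vertices. So its non-neighbourhood in $I_0$ has size at least $(\beta-O(\tau'))n$ and spans $O(\tau')n^2$ edges. This contradicts the choice of $\tau$.

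For (S6), note that $pd_i\to\infty$. Each vertex of $I_i$ has at least $pd_i/2$ neighbours in $S_i$ with probability $1-o(1)$, independently of whether it lies in $S$. By Markov's inequality, with probability $1-o(1)$ all but $o(m)$ vertices of $S_i$ have this property. Let $Y$ be the vertex set of a maximal family of disjoint stars in $G[S_i]$ with $r-\sigma$ leaves. If there are too few stars, then $|Y|\le2rpd_i=o(m)$. The graph $G[S_i\setminus Y]$ has maximum degree less than $r$, so at least $\beta m/2$ of its vertices each send at least $pd_i/4$ edges to $Y$. By (S2), $\beta mpd_i/8\le2\rho m\cdot2rpd_i$, which contradicts $\rho\ll1/r$.
\end{proof}

Put $Z=(z(S)-pz(V(H)))/\nu$. We will show that, for large $n$, the graph $G$ has an $F$-factor whenever (S1)--(S6) hold and
\begin{equation}\label{eq:event}
\lambda(S)=0,\qquad |Z|\le1/\eps,\qquad Z+(\kappa+3\eps)\one\in\cC_j .
\end{equation}
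This implies \eqref{eq:goal}. Indeed, $\frac1n\sum_vz(v)z(v)^{\mathsf T}$ converges to the covariance matrix of $Z^{(j)}$, and the boundary of a convex set has measure zero. So by Lemma~\ref{lem:fourier}(ii), the probability of \eqref{eq:event} has a limit, and this limit tends to $\theta_j(\kappa)/|\Gamma|$ as $\eps\to0$.

\subsection{Finding the factor}
Fix $S$ satisfying (S1)--(S6) and \eqref{eq:event}. A complete $k$-partite subgraph of $G$ has \emph{type} $x=(x_1,\dots,x_k)$ if its $i$-th class has size $x_i$, its $i$-th class lies in $S_i$ for $i\le j$, and its other classes lie in $S_0$. Empty classes are allowed.

\begin{claim}\label{cl:type}
Fix $x$. If $|Y|\le\eta m/4$, then $G-Y$ has a subgraph of type $x$. If $|Y|=o(m)$ and $x_k\ge1$, then any given $v\in S_0\setminus Y$ can be placed in its last class.
\end{claim}

\begin{proof}
By (S3), all but $o(m)$ vertices have $o(m)$ non-neighbours outside their own part. Call these vertices \emph{typical}. Since $|S_0|=((k-j-1)\beta+\eta+o(1))m$, any $k-j-1$ vertices have at least $\eta m/2$ typical common neighbours in $S_0\setminus Y$. So $S_0\setminus Y$ contains $\Omega(m^{k-j})$ ordered $(k-j)$-cliques of typical vertices. If $v$ is given, we may also require their first $k-j-1$ vertices to be adjacent to $v$.

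By a theorem of Erd\H os \cite{Erd}, a family of $\Omega(m^{l})$ ordered $l$-tuples from a set of size $O(m)$ contains a product of $l$ sets of any fixed size. This gives the classes in $S_0$, and $v$ can replace a vertex of the last one. Now choose the classes in $S_1,\dots,S_j$ greedily among typical vertices, using (S2) to make them adjacent to $v$.
\end{proof}

\noindent\textbf{Step 1: Removing the excess.}
We choose a family $\cT$ of disjoint sets, each inducing a graph with an $F$-factor, in three rounds. They cover $o(m)$ vertices in total, so Claim~\ref{cl:type} applies throughout.

First, for each $i$ with $pd_i\ge\eps\nu$, extend each star from (S6) to a copy of $B$. Its leaves form the $i$-th class and its centre goes into the last class. The other vertices come from Claim~\ref{cl:type} with $x_i=0$ and $x_k=(k-1)\sigma-1$, where $Y$ also includes the at most $2r\rho m$ vertices outside $S_i$ that are non-adjacent to a vertex of the star. Each such copy has $z=e_i$.

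Second, by (S3) only $o(m)$ vertices of $S_0$ have more than $2\rho m$ non-neighbours in $S\setminus S_0$. Cover those not yet covered by copies of $B$ of type $(r-\sigma,\dots,r-\sigma,(k-1)\sigma)$. Each such copy has $z=0$.

Third, by \eqref{eq:event} and Carath\'eodory's theorem,
\[
\nu\bigl(Z+(\kappa+3\eps)\one\bigr)=\sum_{x\in\cX}c_x(x_1-\beta r,\dots,x_j-\beta r)\qquad\text{with }0\le c_x=O(\nu).
\]
Take $\lfloor c_x\rfloor$ subgraphs of type $x$ for each $x\in\cX$.

Let $S'$ be the set of uncovered vertices. Each vertex of $S'$ has at most $2\rho m$ non-neighbours outside its own part. Since $z_i(S)=\nu Z_i+pd_i+pD$ and $pD=(\kappa+o(1))\nu$, we have
\begin{equation}\label{eq:slack}
z_i(S')\le-\eps\nu\quad\text{and}\quad|z_i(S')|=o(m)\qquad\text{for all }i\in[j].
\end{equation}

\medskip\noindent\textbf{Step 2: A condition for a $B$-factor.}

\begin{claim}\label{cl:B}
There are an abelian group $\Gamma'$ of bounded order and a map $\lambda':S'\to\Gamma'$ with the following property. If $X\subseteq S'$ satisfies $|S'\setminus X|=o(m)$, $z(X)=0$ and $\lambda'(X)=0$, then $G[X]$ has a $B$-factor.
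\end{claim}

\begin{proof}
Obtain $B'$ from $B$ by deleting $j$ of the classes of size $r-\sigma$, and put $\lambda'=0$ outside $S_0$.

If $j=k-1$, then $B'$ has no edges. Take $\Gamma'=\Z/|B'|\Z$ and $\lambda'=1$ on $S'\cap S_0$.

If $j\le k-2$, then $B'$ is unbalanced and $1/\chi_{cr}(B')=\beta/(1-j\beta)$. The graph $G[S'\cap S_0]$ has $(1-j\beta+o(1))m$ vertices. By (S1) its relative minimum degree is at least $\alpha_{B'}-o(1)$, and by (S5) it is $(B',\tau'')$-non-extremal for a constant $\tau''>0$. Take $\lambda'$ on $S'\cap S_0$ from Lemma~\ref{lem:label}, applied with $B'$ and $\alpha_{B'}$. The hypotheses of Lemma~\ref{lem:factor} for $B'$ survive the deletion of $o(m)$ vertices.

In both cases $G[X\cap S_0]$ has a $B'$-factor, say with $u$ copies. As $z(X)=0$, we have $|X|=ub$ and $|X\cap S_i|=u(r-\sigma)$ for $i\in[j]$. For $i=1,\dots,j$ in turn, split $X\cap S_i$ into $u$ groups of size $r-\sigma$, and match the groups to the $u$ partial copies of $B$ so that matched sets are completely joined. Each group and each partial copy has at most $2b\rho m\le u/2$ unsuitable partners, so Hall's theorem gives the matching.
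\end{proof}

\noindent\textbf{Step 3: Correcting the residues.}
Put $N=|\Gamma'|(r-k\sigma)$. By Claim~\ref{cl:type} we can find copies of $B$ whose small class lies in $S_i$ and which have $z=-(r-k\sigma)e_i$. Among $|\Gamma'|^2$ disjoint such copies in $S'$, some $|\Gamma'|$ have the same value of $\lambda'$. Their union has an $F$-factor, and has $z=-Ne_i$ and $\lambda'=0$. We call a set with these three properties an \emph{$i$-block}. Thus $S'$ contains an $i$-block that avoids any given $o(m)$ vertices.

Let $\Lambda=(\frac1b\Z/N\Z)^j\times\Gamma'$, a group of bounded order. Let $\omega(v)\in\Lambda$ be the image of $(z(v),\lambda'(v))$ for $v\in S'$. Divide $S$ into \emph{pieces}, namely the members of $\cT$ and the single vertices of $S'$. Give $T\in\cT$ the value $(\lambda(T),0)\in\Gamma\times\Lambda$, and give $v\in S'$ the value $(\lambda(v),\omega(v))$. By Fact~\ref{fact:zero}, we can set aside a family of pieces with total value zero so that the union $U$ of the other pieces has bounded size. Since $\lambda(S)=0$, we have
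\[
\lambda(U)=0,\qquad\omega(S'\setminus U)=0 .
\]

If $U=\emptyset$, let $A=\emptyset$. Otherwise split $U$ into zero-sum sets of size at most $|\Gamma|$. By (S4), each of them is absorbed by $\Omega(m^a)$ sets, and only $o(m^a)$ of these meet $U\cup(S\setminus S')$. Taking unions, we find $|\Lambda|$ disjoint sets of bounded size in $S'\setminus U$, each of which absorbs $U$. By Fact~\ref{fact:zero}, some non-empty subfamily of them has a union $A$ with $\omega(A)=0$. One member of the subfamily absorbs $U$ and the others have $F$-factors, so $G[A\cup U]$ has an $F$-factor.

The set $X_0=S'\setminus(A\cup U)$ has $\omega(X_0)=0$. So $\lambda'(X_0)=0$ and $z_i(X_0)=-n_iN$ for some integers $n_i$. By \eqref{eq:slack} and $\nu\to\infty$, we have $0\le n_i=o(m)$. Remove $n_i$ disjoint $i$-blocks from $X_0$ for each $i\in[j]$. The remaining set $X$ satisfies the hypotheses of Claim~\ref{cl:B}.

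Now $S$ is partitioned into $X$, the blocks, $A\cup U$, and the members of $\cT$ outside $U$. Each of these sets induces a graph with an $F$-factor. This proves \eqref{eq:goal}, and with it the lower bound in Theorem~\ref{thm:critical}.\qed

\section{Sharpness of the winning probability}\label{sec:sharp}

For a graph $H$, define $\lambda(v)=e_v+L_F(H)\in\Gamma_F(H)$. If $H[S]$ has an $F$-factor, then $\lambda(S)=0$. In each graph below, $\Gamma_F(H)$ is finite by Theorem~\ref{thm:group}, and $\lambda$ is constant on each of boundedly many parts of linear size. So $\lambda$ is $\mu$-spread for a constant $\mu>0$.

\medskip\noindent\textbf{For Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:fourier}(i), it suffices to find, for large $n$, such a graph $H$ with $\delta(H)\ge\alpha n-O(1)$ and $|\Gamma_F(H)|\ge rq(F,\alpha)$. If $\alpha>1-1/k$, take $H=K_n$. Otherwise $F$ is unbalanced, and we use one of two constructions.

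\medskip\noindent\emph{Construction 1 $(k=2)$.}
Choose $(i,j)$ attaining the maximum in Definition~\ref{def:q}(b). Split the vertices into $i+2j$ nearly equal parts, and form $i$ disjoint cliques and $j$ disjoint complete bipartite graphs on them. Then $\delta(H)\ge\alpha n-O(1)$, and $|\Gamma_F(H)|=rq(F,\alpha)$ by \eqref{eq:bip}.

\medskip\noindent\emph{Construction 2 $(k\ge3)$.}
Put $\beta=1-\alpha$ and $\eta=1-(k-1)\beta$, and let $0\le D=o(n)$. Take independent sets $I_1,\dots,I_{k-2}$ of size $\lfloor\beta n+D\rfloor$, each joined to all vertices outside it. Split the remaining vertices into nearly equal sets $X_1,Y_1,\dots,X_t,Y_t$, and join $X_l$ completely to $Y_l$ for each $l$. Similar graphs, with cliques in place of the complete bipartite graphs, are extremal in \cite{ABH,Hng}. Since $(1-\frac1{2t})(\beta+\eta)\le\beta$, we have $\delta(H)\ge\alpha n-D-O(1)$.

The $rq_0$ null weightings of $K_k$ pull back to null weightings of $H$. For each $l\ge2$ choose $y_l,y'_l\in\R/\Z$ with $gy_l=gy'_l=h(y_l+y'_l)=0$, which can be done in $gh$ ways. Let $\psi$ equal $y_l$ on $X_l$ and $y'_l$ on $Y_l$ for $l\ge2$, and let it vanish elsewhere. A homomorphism $F\to H$ induces a $k$-colouring of $F$, and each Kempe component of the last two colours goes into a single $X_l\cup Y_l$. If this component has side sizes $a,a'$ and $l\ge2$, then by \eqref{eq:kempe} it has weight $ay_l+a'y'_l=a(y_l+y'_l)=0$. So $\psi$ is null.

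Adding these weightings to the pull-backs gives $rq_0(gh)^{t-1}$ distinct null weightings. Hence $|\Gamma_F(H)|\ge rq(F,\alpha)$. Taking $D=0$ completes the proof of Theorem~\ref{thm:main}(ii).\qed

\medskip\noindent\textbf{For Theorem~\ref{thm:critical}.}
Let $\alpha=\alpha_F$, $\beta=1-\alpha$ and $D=\kappa\nu/p$. We consider two graphs $H$.
\begin{itemize}
\item The graph from Construction 1 or 2. Here put $j=k-2$. We have $|\Gamma_F(H)|\ge rq(F,\alpha_F)$.
\item The complete $k$-partite graph with $k-1$ parts $I_1,\dots,I_{k-1}$ of size $\lfloor\beta n+D\rfloor$. Here put $j=k-1$. We have $|\Gamma_F(H)|=rq_0$ by Claim~\ref{cl:Kk}.
\end{itemize}
Both have minimum degree at least $\alpha_Fn-D-O(1)$. As $\nu/p=\sqrt{n(1-p)/p}\to\infty$, both satisfy the degree condition of the theorem.

Define $z$ and $Z$ from $I_1,\dots,I_j$ as in Section~\ref{sec:critical}. Every copy of $F$ in $H$ meets $I_1,\dots,I_j$ in $j$ classes of a $k$-colouring. So if $H[p]$ has an $F$-factor, then $z(V_p)\in\cC_j$ and $\lambda(V_p)=0$. Since $z(V_p)/\nu=Z+(\kappa+o(1))\one$, Lemma~\ref{lem:fourier}(ii) gives
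\[
P_F(H,p)\le\frac{\theta_j(\kappa)}{|\Gamma_F(H)|}+o(1).
\]
Together with the lower bound, this shows that one of the two graphs attains the minimum in Theorem~\ref{thm:critical}.\qed

\end{document}
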